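\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\SC}{\mathrm{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Accuracy of molecular dynamics: a short proof]{Why is molecular dynamics accurate to second order?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

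\section{Motivation for a short proof of the error estimate}

Born--Oppenheimer molecular dynamics moves the nuclei as classical particles, in a potential given by an eigenvalue of the electron operator. The Schr\"odinger equation that it replaces cannot be solved for large systems, so the modeling error has to be estimated by analysis. Bayer, Hoel, Plech\'a\v{c}, Szepessy and Tempone \cite[Theorem 5.1]{BHPST} compare a position observable of a WKB eigenfunction with its time average along a classical path. They bound the difference by $\cO(M^{-1+\delta})$, with or without caustics, where $M$ is the nuclear mass and $\delta>0$ is arbitrary. This paper gives a short proof of that theorem.

The difficulty is that the eigenfunction is known only up to $\cO(M^{-1/2})$, while the theorem claims twice this order.

\smallskip
{\it The first step of the proof} gains the missing order from a symmetry. The Hamiltonian is real, and in a WKB calculation each factor $M^{-1/2}$ comes with a factor $i$. Separating real and imaginary parts therefore shows that the Schr\"odinger density obeys the classical conservation law to second order.

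\smallskip
{\it The second step of the proof} integrates along paths, back to the hitting sets of \cite{BHPST}.

\smallskip
Without caustics the whole argument takes half a page. Compared with \cite{BHPST},
\begin{itemize}
\item[-] conservation of the current replaces the solution operator of the transport equation, its auxiliary fast particle, and the series expansion of the electron wave function,
\item[-] subtracting the two eikonal equations replaces the optimal control argument,
\item[-] one change of variables in the Fourier integral replaces the corrector $F$, the Airy kernels, the expansion of the cut-off and Liouville's formula.
\end{itemize}
No result of \cite{BHPST} is used. The statement there leaves some hypotheses implicit. We list them after Theorem~\ref{thm}, and show in Section~\ref{sec:example} that the estimate fails if one of them, a third hitting time, is left out.

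\section{The quantum and classical models}

Put $\eps=M^{-1/2}$. The nuclear positions $X$ lie in a flat torus $\T$ of dimension $3N$. Wave functions take values in the electron space $L^2(dx)$, with scalar product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. The {\it Schr\"odinger equation} is
\begin{equation}\label{schrod}
\cH\Phi=E\Phi,\qquad \cH=-\tfrac12\eps^2\Delta_X+\cV(X).
\end{equation}
The electron operator $\cV(X)$ is self-adjoint and {\it real}, that is, it commutes with complex conjugation. It is smooth in $X$, in the sense that $\cV(X)-\cV(0)$ is a smooth family of bounded operators. Regularized Coulomb Hamiltonians have these properties. Let
\[
\cV(X)\Psi(X)=\lambda_0(X)\Psi(X),\qquad |\Psi|=1,
\]
with $\lambda_0$ smooth and $\Psi$ real and locally smooth. {\it Born--Oppenheimer dynamics} \cite{BO} is
\begin{equation}\label{md}
\dot X_t=P_t,\qquad \dot P_t=-\nabla\lambda_0(X_t).
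\end{equation}

The energy, phases and amplitudes below depend on $M$. We call such a function {\it smooth} if it and each of its derivatives are bounded uniformly in $M$. We write $f=\cO(\eps^{s-})$ if $f$ and each of its derivatives are $\cO(\eps^{s-\delta})$ for every $\delta>0$, and
\[
f\approx h\quad\text{means}\quad f-h=\cO(\eps^{2-}).
\]
On a cube, for every $k$ and $0<\kappa<1$ there is an $l$ with
\begin{equation}\label{interp}
\|f\|_{C^k}\le C\|f\|_{L^2}^{1-\kappa}\|f\|_{C^l}^{\kappa},
\end{equation}
see \cite{N}. This extends to vector valued $f$ by pairing with unit vectors. Hence a smooth function whose $L^2$ norm is $\cO(\eps^{s-\delta})$ for all $\delta>0$ is $\cO(\eps^{s-})$. We call this step {\it interpolation}.

The closest earlier works are \cite{BHPST} and its forerunner without caustics by Szepessy \cite{Sz}. From them we take the hitting sets, the use of interpolation, and the plan of comparing first the phases and then the weights. We know of no other proof of the theorem. The sequel \cite{BHKPSS} uses Egorov's theorem to prove a different estimate, under an assumed rate of convergence for a stochastic dynamics. Stiepan and Teufel \cite{ST} obtain second order accuracy for traces and for finite times, using a spectral gap and the Weyl calculus.

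Our tools are classical. The continuity equation \eqref{current} goes back to Madelung \cite{Ma}. The expansion in Lemma~\ref{lem:normal} is a case of the standard formula for the action of an operator on a rapidly oscillating exponential \cite{MF}. The transport equation for systems is derived to leading order in \cite{LF,EW}. The alternation of real and imaginary terms is well known for the scalar WKB series, see e.g.\ \cite[Proposition 2.1]{AKKM}. What we add is the observation that this alternation alone supplies the second order in the theorem, also for operator valued potentials and at caustics.

Section~\ref{sec:thm} states the theorem. It is proved for a single WKB state in Section~\ref{sec:single} and for caustic states in Section~\ref{sec:caustic}.

\section{WKB solutions and their weights}\label{sec:wkb}

A {\it single WKB state} is a solution $\Phi=\phi\,e^{i\theta_\SC/\eps}$ of \eqref{schrod} whose phase solves the eikonal equation for the potential
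\begin{equation}\label{V0}
V_0=\ip{\phi}{\cV\phi}/|\phi|^2.
\end{equation}
It is compared with a phase $\theta_\BO$ for the potential $\lambda_0$. Throughout, the index $*$ stands for $\SC$ or $\BO$. With $V_\SC=V_0$ and $V_\BO=\lambda_0$, the eikonal equations are
\begin{equation}\label{eik}
\tfrac12|\nabla\theta_*|^2+V_*=E.
\end{equation}
The characteristic paths follow $v_*=\nabla\theta_*$. The {\it weights} $G_*>0$ satisfy
\begin{equation}\label{weight}
v_*\cdot\nabla\log G_*=\tfrac12\Div v_*,\qquad\text{equivalently}\qquad \Div(G_*^{-2}v_*)=0.
\end{equation}
These are the states of \cite[Theorem 3.1]{BHPST}. We put
\[
w=\theta_\SC-\theta_\BO,\qquad q=\log G_\SC-\log G_\BO,\qquad \psi=G_\SC\phi.
\]
The phases may be multivalued on $\T$. In \cite{BHPST} the difference $w$ is single valued, and we allow it to have periods of size $\cO(\eps^2)$.

\section{Observables and hitting times}

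Let $\rho_\SC$ and $\rho_\BO$ be the probability densities proportional to $|\Phi|^2$ and $G_\BO^{-2}$. The dynamics \eqref{md} has the {\it ergodic limit} if
\begin{equation}\label{ergodic}
\lim_{T\to\infty}\frac1T\int_0^Tg(X_t)\,dt=\int_\T g\rho_\BO\,dX.
\end{equation}
A set has {\it bounded hitting time} for a flow if, for some $\tau$ independent of $M$, every piece of path of duration $\tau$ meets it. The set need not be a surface.

\section{The Born--Oppenheimer approximation of observables}\label{sec:thm}

\begin{theorem}\label{thm}
Let $\Phi$ be a single WKB state, or a caustic state as defined in Section~\ref{sec:def}. Assume the following.
\begin{itemize}
\item[(A1)] {\rm Smoothness.} The functions $\theta_*$, $\log G_*$, $V_0$, $\phi$, $\cV\phi$ and $\log|\phi|$ are smooth.
\item[(A2)] {\rm Born--Oppenheimer property.} Uniformly on the domain of $\phi$ we have $\phi/|\phi|=\Psi+\cO(\eps)$.
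\item[(A3)] {\rm Hitting times.} The functions $w$ and $q$ are $\cO(\eps^2)$ on sets $I_\theta$ and $I_G$, respectively, with bounded hitting times for $v_\BO$. For some constant $c_M$, we have $|\psi|^2=c_M+\cO(\eps^2)$ on a set $I_\psi$ with bounded hitting time for $v_\SC$.
\end{itemize}
Then for every smooth real observable $g$ and every $\delta>0$,
\begin{equation}\label{main}
\int_\T g\rho_\SC\,dX=\int_\T g\rho_\BO\,dX+\cO(M^{-1+\delta}).
\end{equation}
In particular, under \eqref{ergodic} the molecular dynamics time average has this accuracy.
\end{theorem}

This is \cite[Theorem 5.1]{BHPST} with its standing assumptions written out. The property $|\psi-\Psi|=\cO(\eps)$ assumed there implies (A2). The hitting sets there are $\{w=0\}$, $\{q=0\}$ and the set where $|\psi|^2$ equals its mean. Three points do not appear in the printed statement.
\begin{itemize}
\item[-] Uniform smoothness and the hitting time of $I_\psi$ are assumed in the course of the proof, in \cite[Sections 6.2 and 6.3]{BHPST}. The latter cannot be omitted, by Section~\ref{sec:example}.
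\item[-] Reality is used tacitly, see Remark~\ref{rem:real}. It is explicit in \cite[Section 2]{BHKPSS}.
\item[-] With caustics the phases have several branches, and one must say which are compared. Condition (C3) below does this. It covers the inflow data of \cite[Section 3.1.4]{BHPST}.
\end{itemize}
As in \cite{BHPST}, the theorem concerns given states and does not assert that they exist.

\section{Analysis of a single WKB state}\label{sec:single}

\subsection{The conservation law}
By \eqref{eik}, the equation \eqref{schrod} reads
\begin{equation}\label{transport}
(\cV-V_0)\phi=i\eps\big(v_\SC\cdot\nabla\phi+\tfrac12\phi\Div v_\SC\big)+\tfrac12\eps^2\Delta\phi.
\end{equation}
The left hand side is thus $\cO(\eps)$, and it is orthogonal to $\phi$ by \eqref{V0}. So (A2) gives
\[
(\lambda_0-V_0)\ip{\Psi}{\phi}=\big\langle\Psi-\phi/|\phi|,(\cV-V_0)\phi\big\rangle=\cO(\eps^2),
\]
that is, $V_0=\lambda_0+\cO(\eps^2)$. Pairing \eqref{transport} with $\phi$ and taking imaginary parts yields
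\begin{equation}\label{current}
\Div(|\phi|^2v_\SC)=-\eps\Div\im\ip{\phi}{\nabla\phi}\approx0,
\end{equation}
because $\im\phi=\cO(\eps^{1-})$ by (A2) and interpolation.

\subsection{Integration along paths}
The difference of the two eikonal equations is
\begin{equation}\label{w}
v_\BO\cdot\nabla w=\lambda_0-V_0-\tfrac12|\nabla w|^2\le C\eps^2.
\end{equation}
Follow the path through a given point. Integrating from an earlier visit to $I_\theta$, within time $\tau$, gives $w\le C\eps^2$ at that point. Integrating up to a later visit gives $w\ge-C\eps^2$. By interpolation $w\approx0$, and so $v_\SC\approx v_\BO$. Now \eqref{weight} and \eqref{current} show that
\begin{equation}\label{qpsi}
\begin{split}
v_\BO\cdot\nabla q&=\tfrac12\Div(v_\SC-v_\BO)-(v_\SC-v_\BO)\cdot\nabla\log G_\SC\approx0,\\
v_\SC\cdot\nabla|\psi|^2&=G_\SC^2\Div(|\phi|^2v_\SC)\approx0.
\end{split}
\end{equation}
Integrating from $I_G$ and $I_\psi$ we obtain $q\approx0$ and $|\psi|^2\approx c_M$. Therefore
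\[
|\Phi|^2=|\psi|^2G_\SC^{-2}\approx c_MG_\BO^{-2}.
\]
By (A1) the constant $c_M$ is bounded above and away from zero. Normalizing gives $\rho_\SC\approx\rho_\BO$, which proves Theorem~\ref{thm} for a single WKB state. \qed

\begin{remark}\label{rem:real}
For complex $\Psi$ the middle term of \eqref{current} contains $-\eps\Div(|\phi|^2\im\ip{\Psi}{\nabla\Psi})$, which is of first order. The bound on $\frac{d}{dt}|\psi|^2$ in the proof of \cite[Lemma 6.2]{BHPST} also needs this term to be absent.
\end{remark}

\section{Fourier integral states with caustics}\label{sec:caustic}

We follow the same two steps, now on a manifold in phase space.

\subsection{Caustic states}\label{sec:def}
The characteristics fill two compact embedded Lagrangian manifolds $\Lambda_\SC,\Lambda_\BO\subset\T\times\R^{3N}$, which are covered by finitely many common charts. A {\it chart} is an open set of phase space, with a splitting $X=(\hat X,\check X)$, $P=(\hat P,\check P)$, $\check X,\check P\in\R^d$, in which both manifolds are graphs over the same open set $U$ of points $y=(\hat X,\check P)$:
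\[
z_*(y)=(X_*(y),P_*(y)),\qquad X_*=(\hat X,-\nabla_{\check P}\theta_*),\quad P_*=(\nabla_{\hat X}\theta_*,\check P).
\]
We take $\theta_\SC$ to be smooth on all of $\R^{3N}$. On $U$ the eikonal equations and the velocities are
\begin{equation}\label{eik2}
\tfrac12|P_*|^2+V_*(X_*)=E,\qquad v_*=\big(\nabla_{\hat X}\theta_*,-\nabla_{\check X}V_*(X_*)\big),
\end{equation}
and the weights solve \eqref{weight} in the variable $y$. For an amplitude $c(X,\check P)$ write
\[
\cF[c](X)=(2\pi\eps)^{-d/2}\int c(X,\check P)\,e^{i(\check X\cdot\check P+\theta_\SC(y))/\eps}\,d\check P,\qquad c^\circ(y)=c(X_\SC(y),\check P).
\]
Each chart carries a {\it mode} $u=\cF[\chi\phi]$, with a smooth real cut-off $\chi(\check P)$ and an amplitude $\phi(X,\check P)$. Its potential $V_0(X)$ satisfies \eqref{V0} up to $\cO(\eps^2)$. We define $w$ and $q$ as before, and $\psi=G_\SC\phi^\circ$. For $d=0$ the mode is an ordinary WKB function.

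We call $\Phi$ a {\it caustic state} if the modes fit together as follows.
\begin{itemize}
\item[(C1)] {\it Local form.} Finitely many balls $\Omega$ cover $\T$. Above each ball, $\Lambda_\SC$ consists of mutually separated pieces $z_\SC(U)$. Up to $\cO(\eps^2)$ in $L^2(\Omega)$, the function $\Phi$ is the sum of their modes, multiplied by constants of modulus one. Here $\chi=1$ on $U$, and $X_\SC(y)\notin\Omega$ for all other $y$ with $\check P\in\operatorname{supp}\chi$. Each mode satisfies $(\cH-E)u=\cO(\eps^3)$ in $L^2$ of a larger ball $\Omega'$.
\item[(C2)] {\it Maslov's matching rules.} Overlapping charts define the same flow and the same measure $d\mu_*=G_*^{-2}dy$ on $\Lambda_*$. The actions $S_*=\theta_*+\check X\cdot\check P$, which are primitives of $P\cdot dX$ on $\Lambda_*$, change by local constants that agree for $\SC$ and $\BO$ up to $\cO(\eps^2)$. The amplitudes are matched by stationary phase, see Section~\ref{sec:stat}. With a tilde for the second chart, this means
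\begin{equation}\label{match}
\tilde\psi+i\eps\tilde L\tilde\phi=\omega\,(\psi+i\eps L\phi)+\cO(\eps^2)\quad\text{on }\Lambda_\SC,
\end{equation}
where $|\omega|=1$ and $L,\tilde L$ are differential operators with smooth real coefficients.
\item[(C3)] {\it Choice of branches.} At least one of the following holds.
\begin{itemize}
\item[(a)] The set $I_\theta$ lies in charts with $d=0$, and on it $P_\SC\cdot\nabla w$ and $P_\BO\cdot\nabla w$ do not have opposite signs.
\item[(b)] The distance $D=\max_{z\in\Lambda_\BO}\dist(z,\Lambda_\SC)$ tends to zero as $M\to\infty$, however slowly.
\end{itemize}
\end{itemize}
Case (a) holds when the two phases have the same data on a surface that is an inflow surface for both, since $\nabla w$ is then normal to it.

The number of charts and all margins of overlap and separation are independent of $M$. Conditions and estimates in a chart, including (A3), are understood at a fixed distance from its boundary. The measure $\rho_\BO\,dX$ is now the normalized projection of $\mu_\BO$ to $\T$.

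The states of \cite[Section 7.2]{BHPST} are, after reversing the sign of $\check P$, the case where $\phi$ does not depend on $\check P$. The weight there is complex, with argument $\cO(\eps)$, and its modulus is the Jacobian factor that we call $G_\SC$.

\subsection{A normal form for the Fourier integral}
If $a=a(y)$ does not depend on $\check X$, then $\cF[a]$ is a partial Fourier transform of $ae^{i\theta_\SC/\eps}$. By Plancherel's theorem, $a\mapsto\cF[a]$ is an isometry from $L^2(dy)$ to $L^2(dX)$. Every amplitude can be reduced to this case.

\begin{lemma}\label{lem:normal}
Let $c(X,\check P)$ range over a bounded set of the Schwartz class. Then $\cF[c]=\cF[c^\sharp]$, where $c^\sharp$ depends only on $y$ and, in the Schwartz class,
\[
c^\sharp=c^\circ+i\eps L_1c+\eps^2L_2c+\cO(\eps^3).
\]
Each $L_j$ is a differential operator with smooth real coefficients, followed by the restriction $\circ$. It annihilates amplitudes independent of $\check X$, and
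\[
L_1c=\Big(\nabla_{\check X}\cdot\nabla_{\check P}\,c-\tfrac12\sum_{j,l}\partial_{\check P^j\check P^l}\theta_\SC\,\partial_{\check X^j\check X^l}c\Big)^\circ.
\]
\end{lemma}

\begin{proof}
Write $c=\int\hat c(k,y)e^{ik\cdot\check X}dk$, and take $\check P+\eps k$ as the new integration variable in $\cF[c]$. This gives $c^\sharp=c_\eps$, where
\[
c_h(y)=\int\hat c(k,y-hk)\exp\Big(-i\int_0^1k\cdot\nabla_{\check P}\theta_\SC(y-shk)\,ds\Big)\,dk
\]
and $y-hk=(\hat X,\check P-hk)$. Derivatives in $y$ and $h$ produce only polynomial factors in $k$. Hence $c_h$ and its $h$-derivatives are bounded in the Schwartz class for $|h|\le1$, and we can apply Taylor's formula at $h=0$. A factor $k$ acts on $c$ as $-i\nabla_{\check X}$, so the coefficients are differential operators, and the first two are $c^\circ$ and $iL_1c$. If $c$ is real, the substitution $k\to-k$ shows that $\overline{c_h}=c_{-h}$. So even coefficients are real and odd coefficients are imaginary. Finally, each $h$-derivative carries a factor $k$, that is, a derivative in $\check X$.
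\end{proof}

In particular,
\begin{equation}\label{parity}
\im c=\cO(\eps^{1-})\quad\Longrightarrow\quad \re c^\sharp\approx\re c^\circ,\qquad \im c^\sharp=\cO(\eps^{1-}).
\end{equation}
By (A2) and interpolation, this applies to $\phi$ multiplied by any smooth real function of fixed compact support. The errors in \eqref{parity} then also decay rapidly in $y$.

\subsection{The conservation law at a caustic}

\begin{lemma}\label{lem:cons}
In every chart,
\[
(V_0-\lambda_0)^\circ\approx0,\qquad(\nabla V_0-\nabla\lambda_0)^\circ\approx0,\qquad\Div(|\phi^\circ|^2v_\SC)\approx0.
\]
\end{lemma}

\begin{proof}
Choose real $\zeta,\zeta_1\in C_c^\infty(\Omega')$ with $\zeta_1=1$ near $\overline\Omega$ and $\zeta=1$ near $\operatorname{supp}\zeta_1$. Put $a=(\zeta\chi\phi)^\sharp$, so that $\zeta u=\cF[a]$. The operator $\cV(0)$ commutes with $\sharp$, so by (A1) Lemma~\ref{lem:normal} also expands $\cV(0)a$. Differentiation under the integral gives $\zeta_1(\cH-E)u=\cF[c]$, with
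\[
c=\zeta_1\Big[\big(\tfrac12|P_\SC(y)|^2+\cV(X)-E\big)a-i\eps\big(\nabla_{\hat X}\theta_\SC\cdot\nabla_{\hat X}a+\tfrac12a\,\Delta_{\hat X}\theta_\SC\big)-\tfrac12\eps^2\Delta_{\hat X}a\Big].
\]
By (C1), Plancherel's theorem and interpolation, $c^\sharp=\cO(\eps^{3-})$. From now on $y\in U$, and functions of $X$ are evaluated at $X_\SC(y)$. By Lemma~\ref{lem:normal} and \eqref{eik2}, the estimate on $c^\sharp$ reads
\begin{equation}\label{transport2}
(\cV-V_0)a-i\eps\cT a+\eps^2\mathcal Ra=\cO(\eps^{3-}),
\end{equation}
where
\[
\cT a=B\cdot\nabla_ya+\tfrac12(\Div_yB)a,\qquad B=\big(\nabla_{\hat X}\theta_\SC,-\nabla_{\check X}\cV\big).
\]
Of $\mathcal R$ we need only that it is a real differential operator with smooth bounded coefficients.

Write $a=a_1+ia_2$ with $a_1,a_2$ real. By \eqref{parity}, $a_1\approx\re\phi^\circ$ and $a_2=\cO(\eps^{1-})$. So the real and imaginary parts of \eqref{transport2} are
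\begin{equation}\label{reim}
(\cV-V_0)a_1\approx0,\qquad(\cV-V_0)a_2=\eps\cT a_1+\cO(\eps^{3-}).
\end{equation}
Pairing the first relation with $\Psi$ proves the first claim. Pairing the second with $a_1$, and using the first, gives
\begin{equation}\label{current2}
\tfrac12\Div\ip{a_1}{Ba_1}=\ip{a_1}{\cT a_1}\approx\eps^{-1}\ip{(\cV-V_0)a_1}{a_2}\approx0.
\end{equation}

It remains to identify the current in \eqref{current2}, which is a Hellmann--Feynman calculation. Let $K=\cV-\lambda_0$, so that $K\Psi=0$ and $(\nabla K)\Psi=-K\nabla\Psi$. By \eqref{reim} and the first claim, $Ka_1\approx0$ and $K\phi^\circ=Ka+\cO(\eps^{1-})=\cO(\eps^{1-})$. The function $r=\phi/|\phi|-\Psi$ is $\cO(\eps^{1-})$, and $V_0-\lambda_0\approx\ip{r}{Kr}$ on the domain of $\phi$. Differentiating in $X$ and then restricting, we obtain the second claim:
\[
\nabla V_0-\nabla\lambda_0\approx\ip{r}{(\nabla K)r}+2\re\ip{Kr}{\nabla r}\approx0.
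\]
Similarly $s=a_1-|\phi^\circ|\Psi=\cO(\eps^{1-})$, and
\[
\ip{a_1}{(\nabla K)a_1}=\ip{s}{(\nabla K)s}-2|\phi^\circ|\ip{Ka_1}{\nabla\Psi}\approx0.
\]
Thus $\ip{a_1}{Ba_1}\approx|a_1|^2v_\SC\approx|\phi^\circ|^2v_\SC$, and \eqref{current2} is the third claim.
\end{proof}

\subsection{Integration along paths through several charts}

\begin{lemma}\label{lem:hit}
Let $\beta>0$, and let a function $f$ be given in each chart of $\Lambda_*$. Suppose that $|v_*\cdot\nabla f|\le C(|f|+\beta)$, that $|\tilde f|\le C(|f|+\beta)$ at every change of chart, and that $|f|\le C\beta$ on a set with bounded hitting time. Then $f=\cO(\beta)$.
\end{lemma}

\begin{proof}
Every point is joined to the set by a path of duration at most $\tau$. This path can be followed with a bounded number of changes of chart. Apply Gronwall's inequality between the changes.
\end{proof}

\begin{lemma}\label{lem:global}
In every chart, $w\approx0$, $q\approx0$ and $|\psi|^2\approx c_M$.
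\end{lemma}

\begin{proof}
{\it The phases.} Subtract the two equations \eqref{eik2} and apply Taylor's formula in $\nabla\theta$. In place of \eqref{w} we get
\begin{equation}\label{w2}
v_\BO\cdot\nabla w=R-Q(\nabla w,\nabla w),\qquad R=(\lambda_0-V_0)^\circ\approx0,
\end{equation}
where $Q$ is a quadratic form with smooth coefficients. At a point $z=z_\BO(y)=(X,P)$ we have $|\nabla w(y)|=|z_\SC(y)-z|$. Since $\Lambda_\SC$ is a Lipschitz graph in the chart, it follows that
\begin{equation}\label{dist}
\dist(z,\Lambda_\SC)\le|\nabla w(y)|\le C\dist(z,\Lambda_\SC).
\end{equation}
To compare $w$ in two charts at $z$, consider for $z'=(X',P')\in\Lambda_\SC$ near $z$ the function
\[
A(z')=S_\SC(z')-S_\BO(z)-P\cdot(X'-X).
\]
By (C2) it is independent of the chart up to $\cO(\eps^2)$. It equals $w(y)$ at $z'=z_\SC(y)$, and its differential is $(P'-P)\cdot dX'$. The two points $z_\SC(y)$ and $\tilde z_\SC(\tilde y)$ lie within $CD$ of $z$, so $w$ jumps by $\cO(\eps^2+D^2)$. (If $D$ is not small, this bound is trivial.) Lemma~\ref{lem:hit}, \eqref{w2} and \eqref{dist} now give
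\begin{equation}\label{wD}
|w|\le C(\eps^{2-\delta}+D^2)\qquad\text{for every }\delta>0.
\end{equation}

Next we bound $D$. In case (C3a) we have on $I_\theta$
\[
P_\BO\cdot\nabla w=R-\tfrac12|\nabla w|^2,\qquad P_\SC\cdot\nabla w=R+\tfrac12|\nabla w|^2,
\]
so the sign condition means $|\nabla w|^2\le2|R|$. By \eqref{dist} and the gradient of \eqref{w2}, Lemma~\ref{lem:hit} applies to $f=\nabla w$ with $\beta=\eps^{1-\delta}$. Hence $D=\cO(\eps^{1-\delta})$. In case (C3b), we combine \eqref{dist}, \eqref{interp} with $\kappa=1/4$, and \eqref{wD} to get $D\le C(\eps+D^{3/2})$. As $D\to0$, this gives $D=\cO(\eps)$. In both cases \eqref{wD} and interpolation show that $w\approx0$.

{\it The weights and the amplitude.} We now have $z_\SC\approx z_\BO$, and so $v_\SC\approx v_\BO$ by Lemma~\ref{lem:cons}. Together with the third claim of that lemma, this gives \eqref{qpsi} in every chart. Let $\gamma_*:y\mapsto\tilde y$ be a transition map of $\Lambda_*$. Then $\gamma_\SC\approx\gamma_\BO$, and $\tilde G_*^2\circ\gamma_*=G_*^2|\det\gamma_*'|$ by (C2). Thus $q$ jumps by $\cO(\eps^{2-\delta})$. So does $|\psi|^2$, by \eqref{match}, because $\im\phi=\cO(\eps^{1-})$ implies $|\psi+i\eps L\phi|^2\approx|\psi|^2$. Apply Lemma~\ref{lem:hit} and interpolation to $q$ and to $|\psi|^2-c_M$.
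\end{proof}

\subsection{The observable of a caustic state}
By a partition of unity, we may take $g$ supported in one ball $\Omega$. Insert the sum of modes from (C1) into $\int g|\Phi|^2dX$.

A cross term between two modes is an oscillatory integral over $X$ and the two variables $\check P$. The $\check P$-gradients of its phase are, up to sign, $X-X_\SC(y)$ and $X-\tilde X_\SC(\tilde y)$, and the $X$-gradient is $P_\SC(y)-\tilde P_\SC(\tilde y)$. They cannot all be small, since the two pieces are separated. So the cross terms are $\cO(\eps^k)$ for every $k$, see Section~\ref{sec:stat}.

For a diagonal term, let $\zeta$ be the cut-off from the proof of Lemma~\ref{lem:cons}. Plancherel's theorem, \eqref{parity} and Lemma~\ref{lem:global} give
\[
\int g|u|^2dX=\re\int\big\langle(\zeta\chi\phi)^\sharp,(g\chi\phi)^\sharp\big\rangle\,dy
\approx\int_Ug(X_\SC)\,|\psi|^2G_\SC^{-2}\,dy
\approx c_M\int_Ug(X_\BO)\,G_\BO^{-2}\,dy.
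\]
Since $D\to0$, for large $M$ each point of $\Lambda_\BO$ above $\operatorname{supp}g$ lies in exactly one of the pieces $z_\BO(U)$ belonging to $\Omega$. Summing over the pieces, and then over the partition of unity, we find for every smooth $g$
\[
\int_\T g|\Phi|^2dX\approx c_M\int_{\Lambda_\BO}g\,d\mu_\BO.
\]
For $g=1$ the right hand side is bounded away from zero by (A1). Dividing by this case gives \eqref{main}, and completes the proof of Theorem~\ref{thm}. \qed

\section{An example: the third hitting time is needed}\label{sec:example}

Take no electrons, $\cV=0$ and $\Psi=1$. Let the torus have sides $2\pi/\kappa_j$, $1\le j\le3N$, where $\kappa_1=1$ and the numbers $\kappa_j^2$ are rationally independent. For integer $1/\eps$ put
\[
P=(-\eps,\kappa_2,\dots,\kappa_{3N}),\qquad\Phi=(1+\eps e^{2iX_1})\,e^{iP\cdot X/\eps}.
\]
Both plane waves in $\Phi$ have energy $E=|P|^2/2$. So $\Phi$ is a single WKB state, with
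\[
\theta_\SC=\theta_\BO=P\cdot X,\qquad G_\SC=G_\BO=1,\qquad\psi=1+\eps e^{2iX_1}.
\]
All these functions are smooth, and $|\psi-\Psi|=\eps$. The functions $w$ and $q$ vanish everywhere, in particular on the surface $\{X_2=0\}$, which has bounded hitting time. The frequencies $\kappa_jP_j$ are rationally independent, so \eqref{ergodic} holds for all continuous $g$. Thus every hypothesis printed in \cite[Theorem 5.1]{BHPST} is satisfied. Yet for $g=\cos2X_1$,
\[
\int_\T g\rho_\SC\,dX-\int_\T g\rho_\BO\,dX=\frac{\eps}{1+\eps^2},
\]
which is of order $M^{-1/2}$. The set where $|\psi|^2$ equals its mean is $\{\cos2X_1=0\}$, and its hitting time $\pi/(2\eps)$ is unbounded. On a torus with equal sides the same example works, with \eqref{ergodic} holding for this $g$.

\section{The stationary phase formula}\label{sec:stat}

Let $\Theta$ be real and smooth on $\R^l$, and let $c$ be smooth with support in a fixed compact set. If $|\nabla\Theta|$ is bounded below on the support, then $\int ce^{i\Theta/\eps}ds=\cO(\eps^k)$ for every $k$ \cite[Theorem 7.7.1]{H}. This is the estimate used for the cross terms.

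If $\Theta$ has a single, uniformly nondegenerate critical point $s_0$, with signature $\sigma$, then
\[
(2\pi\eps)^{-l/2}\int ce^{i\Theta/\eps}ds=|\det\Theta''|^{-1/2}e^{i\pi\sigma/4}e^{i\Theta/\eps}\big(c+i\eps Lc\big)\Big|_{s=s_0}+\cO(\eps^2),
\]
where $L$ is a second order differential operator with real coefficients \cite[Theorem 7.7.5]{H}. This formula continues a mode from one chart to the next in \cite{MF} and \cite[Section 7.2.5]{BHPST}. In that use $|\det\Theta''|=|\det\gamma_\SC'|$, so the determinant is absorbed by the weights. What remains is the matching rule \eqref{match}.

\begin{thebibliography}{99}

\bibitem{AKKM} A.~Arnold, C.~Klein, J.~K\"orner and J.~M.~Melenk, \emph{Optimally truncated WKB approximation for the 1D stationary Schr\"odinger equation in the highly oscillatory regime}, arXiv:2401.10141.

\bibitem{BHKPSS} C.~Bayer, H.~Hoel, A.~Kadir, P.~Plech\'a\v{c}, M.~Sandberg and A.~Szepessy, \emph{Computational error estimates for Born--Oppenheimer molecular dynamics with nearly crossing potential surfaces}, arXiv:1305.3330.

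\bibitem{BHPST} C.~Bayer, H.~Hoel, P.~Plech\'a\v{c}, A.~Szepessy and R.~Tempone, \emph{How accurate is molecular dynamics?}, arXiv:1104.0953.

\bibitem{BO} M.~Born and R.~Oppenheimer, \emph{Zur Quantentheorie der Molekeln}, Ann. Physik \textbf{84} (1927), 457--484.

\bibitem{EW} C.~Emmrich and A.~Weinstein, \emph{Geometry of the transport equation in multicomponent WKB approximations}, Comm. Math. Phys. \textbf{176} (1996), 701--711.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{LF} R.~G.~Littlejohn and W.~G.~Flynn, \emph{Geometric phases in the asymptotic theory of coupled wave equations}, Phys. Rev. A \textbf{44} (1991), 5239--5256.

\bibitem{Ma} E.~Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. \textbf{40} (1927), 322--326.

\bibitem{MF} V.~P.~Maslov and M.~V.~Fedoriuk, \emph{Semi-classical Approximation in Quantum Mechanics}, Reidel, 1981.

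\bibitem{N} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{ST} H.-M.~Stiepan and S.~Teufel, \emph{Semiclassical approximations for Hamiltonians with operator-valued symbols}, arXiv:1201.4608.

\bibitem{Sz} A.~Szepessy, \emph{Stochastic and deterministic molecular dynamics derived from the time-independent Schr\"odinger equation}, arXiv:0812.4338.

\end{thebibliography}

\end{document}
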